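\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Large amplitude solutions for soft potentials]{A short proof of global existence for the Boltzmann equation with soft potentials and large amplitude data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li proved that the cutoff Boltzmann equation with soft potentials, in the whole space or in the torus, has a unique global mild solution in a weighted $L^p_vL^\infty_TL^\infty_x$ space for perturbations of a Maxwellian of any amplitude, provided that the relative entropy and the $L^1_xL^\infty_v$ norm of the data are small. We give a short, self-contained proof. One application of H\"older's inequality controls the linear and the nonlinear collision terms together, so that neither Grad's kernel bounds nor a splitting of the linearized operator is needed. The proof covers every $p>3/(3+\gamma)$ and every polynomial weight of positive order, and gives a bound that is linear in the size of the data. A variant removes the condition on the $L^1_xL^\infty_v$ norm.
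\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper deals with nonnegative solutions $F(t,x,v)$ of the initial value problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for $t\ge0$, $v\in\R^3$ and $x\in\Omega$, where $\Omega$ is $\R^3$ or $\T^3$. Here $Q$ is Boltzmann's collision operator,
\begin{gather*}
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\Sp^2}B\,\{F_1(u')F_2(v')-F_1(u)F_2(v)\}\,d\omega du,\\
v'=v-((v-u)\cdot\omega)\omega,\qquad u'=u+((v-u)\cdot\omega)\omega .
\end{gather*}
For each $\omega$, the map $(v,u)\mapsto(v',u')$ is a linear isometry of $\R^6$. The kernel is that of a soft potential with angular cutoff:
\begin{equation}\label{kernel}
B=|v-u|^\gamma b(\theta),\qquad -3<\gamma<0,\qquad 0\le b(\theta)\le C|\cos\theta|,
\end{equation}
where $\theta$ is the angle between $v-u$ and $\omega$, and $b$ has positive integral.

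We measure the distance to the Maxwellian $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ by the relative entropy
\[
\CE(F)=\int_\Omega\int_{\R^3}\mu\,h(F/\mu)\,dvdx,\qquad h(z)=z\log z-z+1\ge0 .
\]
This is the combination of defect entropy, mass and energy used in \cite{DHWY,Li}, because
\[
\mu\,h(F/\mu)=F\log F-\mu\log\mu+\big(\tfrac32\log(2\pi)-1+\tfrac12|v|^2\big)(F-\mu).
\]

For general large data, DiPerna--Lions \cite{DL} constructed global renormalized solutions, by a method that does not give uniqueness. The theory of small perturbations of $\mu$ starts with Grad \cite{Grad} and Ukai \cite{Ukai}. It was extended to soft potentials by Caflisch \cite{Caflisch}, Ukai--Asano \cite{UA}, Guo \cite{Guo03} and Strain--Guo \cite{SG}. Guo \cite{Guo10} showed how the entropy inequality leads to global $L^\infty$ bounds.

Duan--Huang--Wang--Yang \cite{DHWY} then admitted perturbations that are large in a weighted $L^\infty$ space, as long as their relative entropy and their $L^1_xL^\infty_v$ norm are small. The passage from $L^\infty_v$ to $L^p_v$ is due to Nishimura \cite{Nishimura} for hard potentials and to Li \cite{Li} for soft potentials. Large amplitude results without the $L^1_xL^\infty_v$ condition were obtained by Duan--Wang \cite{DW} for hard potentials in bounded domains, and by Ko--Lee--Park \cite{KLP} and Kim--Ko \cite{KK} for soft potentials in the torus. The last two papers use time-dependent exponential weights and also prove convergence to equilibrium. The setting of \cite{KK} is $L^p_vL^\infty_x$ with large $p$, for instance $p>13$ when $-1\le\gamma<0$. Our purpose is to give a short proof of Li's theorem.

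To state it, write $F=\mu+\sqrt\mu f$ and $\jb v=(1+|v|^2)^{1/2}$. Equation \eqref{BE} becomes
\[
\partial_tf+v\cdot\nabla_xf+\nu f=Kf+\Gamma(f,f),
\]
where $\nu(v)=\iint B\mu(u)\,d\omega du\sim\jb v^\gamma$, $\Gamma=\Gamma_+-\Gamma_-$, and
\begin{gather*}
\Gamma_+(f,g)=\iint B\sqrt{\mu(u)}f(v')g(u')\,d\omega du,\qquad
\Gamma_-(f,g)=\iint B\sqrt{\mu(u)}f(v)g(u)\,d\omega du,\\
Kf=\Gamma_+(f,\sqrt\mu)+\Gamma_+(\sqrt\mu,f)-\Gamma_-(\sqrt\mu,f).
\end{gather*}
Let $w_\beta(v)=\jb v^\beta$. Mixed norms are taken from right to left, so that
\[
\|f\|_{L^p_vL^\infty_TL^\infty_x}=\Big\|\sup_{0\le t\le T}\sup_{x\in\Omega}|f(t,x,\cdot)|\Big\|_{L^p(\R^3)},\qquad
\|f_0\|_{L^1_xL^\infty_v}=\int_\Omega\sup_{v\in\R^3}|f_0(x,v)|\,dx .
\]
A \emph{mild solution} on $[0,T]$ is a function $f$ with $\|w_\beta f\|_{L^p_vL^\infty_TL^\infty_x}<\infty$ and
\begin{equation}\label{mild}
f(t,x,v)=e^{-\nu(v)t}f_0(x-tv,v)+\int_0^te^{-\nu(v)s}\{Kf+\Gamma(f,f)\}(t-s,x-sv,v)\,ds .
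\end{equation}
It is global if this holds for every $T$. The parameters $\gamma,b,p,\beta$ are fixed throughout, and the constants $C,c>0$ depend on nothing else unless we say so. As in \cite{Li}, the dependence on $p$ and $b$ is not displayed in the statements.

\begin{theorem}[Local existence]\label{local}
Assume \eqref{kernel}, $3/(3+\gamma)<p\le\infty$ and $\beta>0$. There is $C_1=C_1(\gamma,\beta)>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ and $\|w_\beta f_0\|_{L^p_vL^\infty_x}<\infty$, then \eqref{BE} has a unique mild solution up to the time
\[
T_1=\frac1{6C_1(1+\|w_\beta f_0\|_{L^p_vL^\infty_x})}.
\]
It satisfies $F\ge0$ and $\|w_\beta f\|_{L^p_vL^\infty_{T_1}L^\infty_x}\le2\|w_\beta f_0\|_{L^p_vL^\infty_x}$.
\end{theorem}

\begin{theorem}[Global existence]\label{global}
In the setting of Theorem \ref{local}, for each $M\ge1$ there is $\epsilon=\epsilon(\gamma,\beta,M)>0$ such that, whenever
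\[
\|w_\beta f_0\|_{L^p_vL^\infty_x}\le M,\qquad \max\{\CE(F_0),\|f_0\|_{L^1_xL^\infty_v}\}\le\epsilon,
\]
problem \eqref{BE} has a unique global mild solution. It satisfies $F\ge0$ and
\[
\|w_\beta f\|_{L^p_vL^\infty_TL^\infty_x}\le2M\qquad\text{for all }T\ge0 .
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Li}. There the global bound is $C_2M^2$, and the hypotheses on the exponents are
\[
p>\max\Big\{\frac6{5+\gamma},\frac4{3-\gamma},\frac3{3+\gamma},\frac{2-\gamma}2\Big\},\qquad
\beta>\max\Big\{\frac3{p'},36,6-2\gamma\Big\},\qquad \frac1p+\frac1{p'}=1 .
\]
If the quadratic bound is enough, a short additional argument removes one of the two smallness conditions.

\begin{theorem}[Global existence for small entropy]\label{entonly}
There is $C_2=C_2(\gamma,\beta)$ such that Theorem \ref{global} holds with no condition on $\|f_0\|_{L^1_xL^\infty_v}$, if the bound $2M$ is replaced by $C_2M^2$.
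\end{theorem}

Let us describe the proof of Theorem \ref{global}. In \cite{DHWY,Li} the operators $K$, $\Gamma_+$ and $\Gamma_-$ are estimated separately. The operator $K$ is split at small relative velocities, refined bounds of Grad's type are used for its kernel, and \eqref{mild} is substituted into itself. Three case analyses follow: one for the iterated kernel, and two more for the $L^1_v$ norms of the linear and nonlinear terms. The kernel bounds and the splitting are also used in \cite{KK}. We replace these steps by the inequality
\begin{equation}\label{idea}
|Kf+\Gamma(f,f)|(t,x,v)\le m\big(\rho(t,x)\big)\,\nu(v)\Psi(v),\qquad \rho(t,x)=\int_{\R^3}|F-\mu|\,dv .
\end{equation}
Here $m$ is bounded and tends to $0$ at $0$, while $\Psi$ is independent of $(t,x)$ and $w_\beta\Psi\in L^p$. To obtain it, we write $|f|$ as a majorant depending only on $v$ times a ratio in $[0,1]$, and put the two in different factors of H\"older's inequality. The decay at large velocities, usually read off from the kernel of $K$, comes from the elementary bounds $|u'|\ge|v\cdot\omega|$ and $|v'|\ge|v\times\omega|$.

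After \eqref{idea}, only the scalar $\rho$ has to be estimated. By the entropy inequality, $\rho(t,\cdot)$ is small outside a set of small measure. Few backward characteristics from a given point spend much time in these sets, so \eqref{mild} and \eqref{idea} show that $\rho$ is uniformly small after a short time. Using \eqref{idea} again, we find that the whole integral in \eqref{mild} is small in norm.

Several ingredients come from earlier work. The combination of the entropy with the substitution $y=x-sv$ is Guo's \cite{Guo10}. The idea that the $L^1_v$ norm becomes small after a short time, and then controls $\Gamma$ through H\"older's inequality, is from \cite{DHWY}. Taking the supremum in time before the $L^p_v$ norm follows \cite{Nishimura,Li}, and the use of H\"older's inequality together with $dudv=du'dv'$ is as in \cite{Li}. The decomposition of $u-v$ along $\omega$ and $\omega^\perp$ is classical \cite{Grad}. In Theorem \ref{entonly} we use the full loss term as damping, as in \cite{DW,KK}.

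Section 2 contains the collision estimate and a bound for free transport. Theorem \ref{local} and the entropy inequality are proved in Section 3, and Theorems \ref{global} and \ref{entonly} in Section 4.

\section{Preliminaries}
Suprema are essential suprema, and relations between functions hold almost everywhere. This causes no difficulty, since free transport and the collision map preserve Lebesgue measure. For functions of $v$ we write
\[
\|\phi\|=\|w_\beta\phi\|_{L^p(\R^3)},\qquad [a]=\int_{\R^3}a(v)\mu(v)\,dv .
\]
We put $f^*(v)=\sup_{t,x}|f(t,x,v)|$, with $t$ in the interval under consideration, and $f_0^*(v)=\sup_x|f_0(x,v)|$. The weighted norms in the theorems are then $\|f^*\|$ and $\|f_0^*\|$. We use the elementary estimate
\begin{equation}\label{conv}
\int_{\R^3}|v-u|^ke^{-c|u|^2}du\sim\jb v^k\qquad(-3<k<0,\ c>0).
\end{equation}

The hypothesis on $p$ says that $\gamma p'>-3$. Let $\delta=\min\{\beta,1/(2p')\}$, and fix $q,r\in(1,\infty)$ with
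\begin{equation}\label{exp}
\frac1p+\frac1q+\frac1r=1,\qquad \gamma q>-3,\qquad \delta q<1,\qquad \delta r\ge4 .
\end{equation}
Any large $r$ will do, because $q\to p'$ as $r\to\infty$. Note that $r\ge4$, so $\mu^{r/4}\le\mu$.

The first lemma says that the velocities in a collision do not concentrate on small sets.

\begin{lemma}\label{UI}
There is a nondecreasing function $m:[0,\infty)\to[0,1]$, with $m(s)\to0$ as $s\to0$, such that
\begin{equation}\label{UIeq}
\iint a(\xi)\jb\xi^{-4}\mu(u)\,d\omega du\le C\,m([a])^r
\end{equation}
for all $v\in\R^3$, all Borel functions $a:\R^3\to[0,1]$ and each choice of $\xi\in\{v',u',u\}$.
\end{lemma}

\begin{proof}
Fix $\omega$ and write $u=v+s\omega+z$ with $s\in\R$ and $z\perp\omega$. Then $v'=v+s\omega$ and $u'=v+z$. The integral of $\mu$ over any line or plane is at most $1$. Hence, for $g\ge0$,
\begin{align*}
\iint g(v')\mu(u)\,d\omega du&\le\int_{\Sp^2}\int_\R g(v+s\omega)\,dsd\omega=2\int_{\R^3}\frac{g(\eta)}{|\eta-v|^2}\,d\eta,\\
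\iint g(u')\mu(u)\,d\omega du&\le\int_{\Sp^2}\int_{\omega^\perp}g(v+z)\,dzd\omega=2\pi\int_{\R^3}\frac{g(\eta)}{|\eta-v|}\,d\eta .
\end{align*}
In each equality the two measures are invariant under rotations about $v$ and agree on balls centered at $v$. The left side of \eqref{UIeq} is therefore at most
\[
C\int_{\R^3}a(\eta)\jb\eta^{-4}\big(1+|\eta-v|^{-2}\big)\,d\eta\le C\big(N^{-1}+N^2e^{N^2/2}[a]\big)\qquad\text{for every }N\ge1 .
\]
Indeed, the sets $|\eta-v|<1/N$ and $|\eta|>N$ contribute at most $C/N$, and elsewhere the integrand is at most $CN^2e^{N^2/2}a\mu$. Since $[a]\le1$, we may take $m(s)^r=\min\{1,\inf_{N\ge1}(N^{-1}+N^2e^{N^2/2}s)\}$.
\end{proof}

All collision terms will be compared with the positive bilinear operator
\[
\CN(\phi,\psi)(v)=\iint B\sqrt{\mu(u)}\,\{\phi(v')\psi(u')+\phi(u')\psi(v')+\phi(u)\psi(v)\}\,d\omega du .
\]
The next lemma is the main estimate. It is essential that $\Psi$ does not depend on $a$.

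\begin{lemma}\label{key}
For $\phi,\psi\ge0$ of finite norm there is a function $\Psi\ge0$, with $\|\Psi\|\le C\|\phi\|\|\psi\|$, such that
\[
\CN(a\phi,\psi)\le m([a])\,\nu\Psi\qquad\text{for all measurable }a:\R^3\to[0,1].
\]
In particular, $\|\CN(\phi,\psi)\|\le C\|\phi\|\|\psi\|$.
\end{lemma}

\begin{proof}
Let $(\xi,\zeta)$ be one of the pairs $(v',u')$, $(u',v')$, $(u,v)$, and let $\alpha$ be the angle between $v\neq0$ and $\omega$. From $u'\cdot\omega=v\cdot\omega$ and $v'\times\omega=v\times\omega$ we get $|u'|\ge|v||\cos\alpha|$ and $|v'|\ge|v|\sin\alpha$. Also $|v|^2\le|\xi|^2+|\zeta|^2$. Thus for all three pairs
\[
\jb v\le\frac{\jb\zeta}{|\sin\alpha\cos\alpha|},\qquad \jb v\le\jb\xi\jb\zeta .
\]
Raise these inequalities to the powers $\delta$ and $\beta-\delta$ and multiply them. Since $b$ is bounded,
\[
w_\beta(v)B\sqrt{\mu(u)}\,(a\phi)(\xi)\psi(\zeta)\le
C\,\frac{|v-u|^\gamma\mu(u)^{1/4}}{|\sin\alpha\cos\alpha|^\delta}\cdot
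\frac{a(\xi)\mu(u)^{1/4}}{\jb\xi^\delta}\cdot
(w_\beta\phi)(\xi)(w_\beta\psi)(\zeta).
\]
Integrate in $(u,\omega)$ and apply H\"older's inequality to the three factors, with exponents $q,r,p$.

The angle $\alpha$ does not depend on $u$, and $\delta q<1$. So by \eqref{conv} the first factor has $L^q$ norm at most $C\nu(v)$. The $r$th power of the second factor is at most $a(\xi)\jb\xi^{-4}\mu(u)$, so its $L^r$ norm is at most $Cm([a])$ by Lemma \ref{UI}. The norm of the third factor is
\[
\Phi_{\xi,\zeta}(v)=\big\|(w_\beta\phi)(\xi)(w_\beta\psi)(\zeta)\big\|_{L^p(d\omega du)} .
\]
For fixed $\omega$ the map $(v,u)\mapsto(\xi,\zeta)$ preserves measure, whence $\|\Phi_{\xi,\zeta}\|_{L^p}=(4\pi)^{1/p}\|\phi\|\|\psi\|$. We take $\Psi=Cw_\beta^{-1}\sum\Phi_{\xi,\zeta}$, summing over the three pairs. The last assertion follows with $a=1$, because $\nu$ is bounded.
\end{proof}

We also need the usual dispersive bound, in a form valid for both domains.

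\begin{lemma}\label{disp}
For $g\ge0$ on $\Omega$, $x\in\Omega$ and $s>0$,
\[
\int_{\R^3}g(x-sv)\sqrt{\mu(v)}\,dv\le C(1+s^{-3})\|g\|_{L^1(\Omega)} .
\]
\end{lemma}

\begin{proof}
As $v$ ranges over a unit cube $I$, the point $y=x-sv$ ranges over a cube of side $s$, which covers each point of $\Omega$ at most $C(1+s)^3$ times. Hence $\int_Ig(x-sv)\,dv\le Cs^{-3}(1+s)^3\|g\|_{L^1}$. Multiply by $\sup_I\sqrt\mu$ and sum over the cubes of the integer lattice.
\end{proof}

\section{Local-in-time Existence}
We prove Theorem \ref{local} by contraction. To obtain positivity we use the standard device of putting absolute values in the gain term. With $G=\sqrt\mu+f$, let
\[
\CQ(f)=\Gamma_+(|G|,|G|)-\Gamma_-(G,G),
\]
and consider the equation
\begin{equation}\label{fix}
f(t,x,v)=f_0(x-tv,v)+\int_0^t\CQ(f)(t-s,x-sv,v)\,ds .
\end{equation}
We have $\CQ(0)=0$ and $|\CQ(f)-\CQ(g)|\le\CN(d,\phi)+\CN(\phi,d)$, where $d=(f-g)^*$ and $\phi=\sqrt\mu+f^*+g^*$. By Lemma \ref{key} there is a constant $C_1$ such that
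\begin{equation}\label{lip}
\|(\CQ(f)-\CQ(g))^*\|\le\tfrac12C_1(1+\|f^*\|+\|g^*\|)\,\|(f-g)^*\| .
\end{equation}
On $[0,T_1]$, the right side of \eqref{fix} is therefore a map with Lipschitz constant at most $1/3$ on the ball $\|f^*\|\le2\|f_0^*\|$. It sends $0$ to an element of norm $\|f_0^*\|$, so it preserves the ball and has a fixed point $f$ there.

Along almost every characteristic, $G$ is Lipschitz and satisfies
\begin{equation}\label{R}
(\partial_t+v\cdot\nabla_x+R)G=\Gamma_+(|G|,|G|)\ge0,\qquad R(t,x,v)=\iint B\,F(t,x,u)\,d\omega du .
\end{equation}
The function $R$ is bounded, by H\"older's inequality and $\gamma p'>-3$. Thus $F_0\ge0$ implies $G\ge0$, that is, $F\ge0$. Consequently $\CQ(f)=-\nu f+Kf+\Gamma(f,f)$, and the integrating factor $e^{\nu t}$ turns \eqref{fix} into \eqref{mild}.

Conversely, every mild solution solves \eqref{fix} with the absolute values omitted from $\CQ$, and \eqref{lip} holds for that operator too. Two mild solutions with the same data therefore agree on a time interval whose length depends only on their norms. By iteration they agree as long as both exist. This proves Theorem \ref{local}.

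By continuity along characteristics, $f(t)$ is defined and satisfies $|f(t)|\le f^*$ for every $t$. A solution can therefore be restarted at any time.

The entropy inequality is among the standing assumptions in \cite{Li}. We verify it for completeness.

\begin{lemma}\label{H}
A mild solution on $[0,T]$ with $F\ge0$ satisfies $\CE(F(t))\le\CE(F_0)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $f$ and $T$. For $0\le\kappa\le1$ put $F_\kappa=F+\kappa\mu$ and $H_\kappa=\mu h(F_\kappa/\mu)$. Let $\phi=\sqrt\mu+f^*$ and $\ell=1+\log(2\phi/\sqrt\mu)$. Then
\[
H_\kappa\le2\sqrt\mu\,\phi\ell,\qquad |\log(F_\kappa/\mu)|\le(1+|\log\kappa|)\ell\quad(\kappa>0),
\]
and all gain and loss terms formed from $\mu,F,F_\kappa$ are at most $4\sqrt\mu\,\CN(\phi,\phi)$. Since $\ell\le C(\jb v^2+\phi^{1/p'})$, we have $\mu^{1/4}\ell\in L^{p'}$. Hence $\mu^{1/4}\ell\,(\phi+\CN(\phi,\phi))$ is integrable, which justifies the integrations and limits below.

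For $\kappa>0$ we have $(\partial_t+v\cdot\nabla_x)H_\kappa=Q(F,F)\log(F_\kappa/\mu)$ along characteristics. Moreover,
\[
Q(F,F)=Q(F_\kappa,F_\kappa)-\kappa\{Q(F,\mu)+Q(\mu,F)\}.
\]
Boltzmann's symmetrization gives $\int Q(F_\kappa,F_\kappa)\log(F_\kappa/\mu)\,dv\le0$, so
\[
\int_{\R^3}Q(F,F)\log(F_\kappa/\mu)\,dv\le C\kappa(1+|\log\kappa|).
\]
Let $\chi=1$ on $\T^3$, and $\chi(x)=e^{-|x|/L}$ with $L\ge1$ on $\R^3$. Integrate the equation for $H_\kappa$ against $\chi$ and let $\kappa\to0$. For $Y(t)=\iint\chi H_0(t)\,dvdx$ we obtain
\[
Y(t)\le\CE(F_0)+\int_0^t\iint|v||\nabla\chi|H_0(s)\,dvdxds .
\]
On $\T^3$ this is the claim. On $\R^3$ we have $|\nabla\chi|=\chi/L$. Splitting at $|v|=\sqrt L$, we bound the inner double integral by $L^{-1/2}Y(s)+CL^2e^{-L/16}$. Now apply Gronwall's inequality and let $L\to\infty$.
\end{proof}

\section{Global-in-time Existence}
Let $A\ge1$ and $0<\lambda\le1$. We consider a mild solution on $[0,T]$ such that
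\begin{equation}\label{apriori}
F\ge0,\qquad \|f^*\|\le A,\qquad \CE(F_0)\le\lambda^6 .
\end{equation}
The constants below do not depend on $A$, $\lambda$ or $T$.

\subsection{Estimates on $K$ and $\Gamma$}
Put $\phi=\sqrt\mu+f^*$, and let $\Psi$ be the function given by Lemma \ref{key} for the pair $(\phi,\phi)$. Then
\[
\|\Psi\|\le CA^2 .
\]
For fixed $(t,x)$, the ratio $a=|f(t,x,\cdot)|/\phi$ takes values in $[0,1]$. Since $\phi\ge\sqrt\mu$, it satisfies $[a]\le\int\sqrt\mu|f|\,dv=\rho(t,x)$. With $G=\sqrt\mu+f$,
\[
Kf+\Gamma(f,f)=\iint B\sqrt{\mu(u)}\,\big\{f(v')G(u')+f(u')\sqrt{\mu(v')}-f(u)G(v)\big\}\,d\omega du .
\]
Hence $|Kf+\Gamma(f,f)|\le\CN(a\phi,\phi)\le m(\rho)\nu\Psi$, which is \eqref{idea}. Inserting this in \eqref{mild} gives
\begin{equation}\label{master}
\big|f(t,x,v)-e^{-\nu(v)t}f_0(x-tv,v)\big|\le D(t,x,v)\Psi(v),
\end{equation}
where
\begin{equation}\label{D}
D(t,x,v)=\int_0^t\nu(v)e^{-\nu(v)s}\,m\big(\rho(t-s,x-sv)\big)\,ds\in[0,1].
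\end{equation}
We show that $D$ is small, first on average in $v$ and then uniformly.

\subsection{Smallness of the velocity average of $D$}
This step uses the entropy.

\begin{lemma}\label{average}
Under \eqref{apriori}, for $(t,x)\in[0,T]\times\Omega$,
\[
[D(t,x,\cdot)]\le\sigma_\lambda:=m(2\lambda)+C\lambda .
\]
\end{lemma}

\begin{proof}
Since $h(1)=h'(1)=0$ and $h''\ge1/2$ on $(0,2]$, we have $h(1\pm\lambda)\ge\lambda^2/4$. By convexity, $|z-1|\le\lambda+4h(z)/\lambda$ for all $z\ge0$. Therefore
\[
\rho(t,x)\le\lambda+\frac4\lambda\int_{\R^3}\mu\,h(F/\mu)\,dv .
\]
By Lemma \ref{H} and Chebyshev's inequality, the set $\Omega_t=\{x:\rho(t,x)>2\lambda\}$ has measure at most $4\lambda^4$.

In \eqref{D}, the times $s\le\lambda$ contribute at most $C\lambda$. For the other times we use $m(\rho(t-s,\cdot))\le m(2\lambda)+\mathbf 1_{\Omega_{t-s}}$ and
\[
\mu\nu e^{-\nu s}\le C\mu\nu^{-1}(1+s)^{-2}\le C\sqrt\mu\,(1+s)^{-2}.
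\]
This gives
\[
[D(t,x,\cdot)]\le C\lambda+m(2\lambda)+C\int_{\lambda<s<t}\frac1{(1+s)^2}\int_{\R^3}\mathbf 1_{\Omega_{t-s}}(x-sv)\sqrt{\mu(v)}\,dvds .
\]
By Lemma \ref{disp}, the inner integral is at most $C\lambda^{-3}\lambda^4=C\lambda$.
\end{proof}

\subsection{Global $L^p_vL^\infty_TL^\infty_x$ estimate}
We now add the second smallness condition.

\begin{lemma}\label{estimate}
Assume \eqref{apriori} and $\|f_0\|_{L^1_xL^\infty_v}\le\lambda^6$. Then
\begin{equation}\label{final}
\|f^*\|\le\|f_0^*\|+CA^2\big(\lambda+m(\bar\rho)\big),\qquad \bar\rho:=C\lambda^3+CA^2\sigma_\lambda^{1/r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge\lambda$. Multiply \eqref{master} by $\sqrt\mu$ and integrate in $v$. We apply Lemma \ref{disp} to $g(y)=\sup_v|f_0(y,v)|$, and H\"older's inequality to the term $D\Psi$. As $(\mu^{1/4}D)^r\le\mu D$, Lemma \ref{average} yields
\[
\rho(t,x)\le C\lambda^{-3}\|f_0\|_{L^1_xL^\infty_v}+\|\mu^{1/4}\|_{L^q}\|\mu^{1/4}D(t,x,\cdot)\|_{L^r}\|\Psi\|_{L^p}\le\bar\rho .
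\]
So in \eqref{D} we have $m(\rho)\le m(\bar\rho)$, except on a time interval of length at most $\lambda$. Hence $D\le m(\bar\rho)+C\lambda$ on all of $[0,T]\times\Omega\times\R^3$. By \eqref{master}, $f^*\le f_0^*+(m(\bar\rho)+C\lambda)\Psi$, and \eqref{final} follows.
\end{proof}

\subsection{Global existence}\label{cont}
We prove Theorem \ref{global}. Take $A=6M$. For this $A$, the term $CA^2(\lambda+m(\bar\rho))$ in \eqref{final} tends to $0$ with $\lambda$. Fix $\lambda$ so that it is at most $M$, and let $\epsilon=\lambda^6$. Then a mild solution with $F\ge0$ on any interval $[0,T]$ satisfies
\begin{equation}\label{boot}
\|f^*\|\le A\quad\Longrightarrow\quad\|f^*\|\le A/3 .
\end{equation}

Let $t_*=1/(6C_1(1+A))$. Since $2M\le A/3$, Theorem \ref{local} gives a solution on $[0,t_*]$ with $F\ge0$ and norm at most $A/3$. Suppose that we have such a solution on $[0,nt_*]$. Theorem \ref{local}, applied at time $nt_*$, continues it to $[nt_*,(n+1)t_*]$ with $F\ge0$ and norm at most $2A/3$ on that interval. Its norm on $[0,(n+1)t_*]$ is then at most $A$, hence at most $A/3$ by \eqref{boot}. By induction the solution is global, with the bound $A/3=2M$. Uniqueness was shown in Section 3. \qed

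\subsection{Global existence for small entropy}
It remains to prove Theorem \ref{entonly}. Assume \eqref{apriori} and $\|f_0^*\|\le M\le A$. Inequality \eqref{master} and Lemma \ref{average} still apply.

We first bound the function $R\ge0$ of \eqref{R} from below. Since $\sqrt\mu f_0\ge-\mu$, \eqref{master} gives
\[
F\ge(1-e^{-\nu})\mu-\sqrt\mu\,D\Psi\qquad\text{for }t\ge1 .
\]
The first term contributes at least $2c\nu(v)$ to $R$, for some $c>0$, as one sees by integrating over $|u|\le1$. By H\"older's inequality with the exponents \eqref{exp}, the contribution of the second is at most $CA^2\sigma_\lambda^{1/r}\nu(v)$ in absolute value. If $\lambda$ is small in terms of $A$, then $R\ge c\nu$ for $t\ge1$. Along characteristics we thus have
\begin{equation}\label{damp}
\int_0^t\nu(v)\exp\Big(-\int_s^tR(\tau,x-(t-\tau)v,v)\,d\tau\Big)ds\le\sup\nu+\frac1c .
\end{equation}

Next write the equation as $(\partial_t+v\cdot\nabla_x+R)f=Kf+\Gamma_+(f,f)$. By \eqref{master}, $|f|\le f_0^*+D\Psi$. Expanding the right side of the equation, and applying Lemma \ref{key} with $a=1$ and with $a=D(t,x,\cdot)$, we get
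\begin{align*}
|Kf+\Gamma_+(f,f)|&\le\CN(f_0^*,\sqrt\mu+f_0^*)+\CN(D\Psi,\sqrt\mu+f_0^*+\Psi)\\
&\le\nu\,\big(\Psi_0+m(\sigma_\lambda)\Psi_1\big).
\end{align*}
Here $\Psi_0$ and $\Psi_1$ depend only on $v$, with $\|\Psi_0\|\le CM^2$ and $\|\Psi_1\|\le CA^4$. Duhamel's formula and \eqref{damp} give $f^*\le f_0^*+C(\Psi_0+m(\sigma_\lambda)\Psi_1)$. Hence
\[
\|f^*\|\le C_*\big(M^2+A^4m(\sigma_\lambda)\big),
\]
where $C_*\ge1$ is independent of $A$, $M$, $\lambda$ and $T$. Take $C_2=2C_*$ and $A=3C_2M^2$. Decrease $\lambda$ so that $A^4m(\sigma_\lambda)\le1$, and let $\epsilon=\lambda^6$. Then \eqref{boot} holds and $2M\le A/3$. The induction of Section \ref{cont} gives a unique global solution with $F\ge0$ and the bound $A/3=C_2M^2$. \qed

\end{document}
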